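# Fatou's theorem and Hardy spaces of α-harmonic functions outside Ahlfors regular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luks proved Fatou's theorem and described the Hardy spaces of α-harmonic functions, 1<α<2, outside a sphere or a hyperplane. We determine exactly which Ahlfors regular sets of codimension one admit the Fatou theorem, and which admit the Hardy space theorem for large $p$. The criteria are square function conditions on the Riesz potential of surface measure. They hold for all rectifiable and all uniformly rectifiable sets, respectively. The criteria also apply in a range of fractional dimensions.

## 1. Introduction

### Previous results

Let $1<\alpha<2$ and let $E\subset\mathbb R^d$ be a sphere or a hyperplane. Using explicit kernels, Luks [Lu] proved that nonnegative α-harmonic functions on $\mathbb R^d\setminus E$ have nontangential limits at almost every point of $E$. He also identified the Hardy spaces with spaces of Poisson integrals.

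The closest results known to me for other sets are the following.

- Bogdan, Kulczycki and Kwaśnicki [BKK] obtained the Martin representation in every open set. Kim [K] proved a relative Fatou theorem in bounded κ-fat sets. Neither compares the hitting distribution of $E$ with surface measure.
- Hardin, Reznikov, Saff and Volberg [HRSV, Theorem 2.7] obtained absolute continuity, with locally bounded density, of the corresponding Riesz equilibrium measure on $C^\infty$ hypersurfaces. See the discussion by Dąbrowski and Orponen [DO, §1.1], who treat the logarithmic kernel on $C^{1,\epsilon}$ curves.
- Colombo, Fernández-Real and Ros-Oton [CFR] proved a Dahlberg theorem for the fractional Laplacian in Lipschitz domains. It concerns the exterior Dirichlet problem, where harmonic measure does not charge the boundary.
- David and Mayboroda [DM] and Feneuil [F] proved the $A_\infty$ property on uniformly rectifiable sets of higher codimension, for local operators whose coefficients are built from the set.

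### Setting

Throughout, $d\ge2$, $0<\alpha<2$, $0<n<d$, and
$$\gamma:=n+\alpha-d\in(0,1).$$
The main case is $n=d-1$, $1<\alpha<2$, $\gamma=\alpha-1$.

Let $\sigma$ be an Ahlfors regular measure with support $E$. Thus $\sigma(\Delta(\xi,r))\approx r^n$ for $\xi\in E$ and $r<D$, where $\Delta(\xi,r)=E\cap B(\xi,r)$ and $D=\operatorname{diam}E\in(0,\infty]$. Put $\Omega=\mathbb R^d\setminus E$ and $\delta(x)=\operatorname{dist}(x,E)$. We write $\operatorname{av}^\nu_A f$ for the $\nu$-mean of $f$ on $A$.

Let $X$ be the isotropic α-stable process, with generator $L=-(-\Delta)^{\alpha/2}$ and potential kernel $I(x)=c_{d,\alpha}|x|^{\gamma-n}$. Let $\tau_U$ be its exit time from $U$, and $T$ its entrance time into $E$. A function $u$ is α-harmonic in $\Omega$ if $u(x)=\mathbb E^xu(X_{\tau_U})$ for open $U\Subset\Omega$ and $x\in U$. Set
$$\omega^x=\mathbb P^x(X_T\in\cdot\,,\ T<\infty),\qquad \mathcal Pf(x)=\int f\,d\omega^x,\qquad \Phi=\mathcal P1.$$
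Section 2 constructs a doubling measure $\mu$, the harmonic measure with pole at infinity. It has the same null sets as every $\omega^x$, $x\in\Omega$. For compact $E$ it is the Riesz equilibrium measure.

Nontangential limits are taken in all cones $\Gamma_A(\xi)=\{x:|x-\xi|<A\delta(x)\}$, $A>1$. For a surface, these include both sides. Define
$$Nu(\xi)=\sup_{\Gamma_2(\xi)}|u|,\qquad \|u\|_{h^p}^p=\sup_{t>0}\frac{\min(t,D)^n}{t^d}\int_{\{\delta<t\}}|u|^p\,dx.$$
Let $h^p$ be the space of α-harmonic functions on $\Omega$ with finite norm, and $h^\infty$ the space of bounded ones. For $1<p<\infty$, the Hardy space theorem is the following statement.

**$(H_p)$** For α-harmonic $u$, the conditions $u\in h^p$ and $Nu\in L^p(\sigma)$ are equivalent. The space $h^p$ consists exactly of the functions
$$u=\mathcal Pf+c(1-\Phi),\qquad f\in L^p(\sigma),\ c\in\mathbb R.$$
Moreover, $f$ is the nontangential limit of $u$ $\sigma$-a.e., and
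$$\|u\|_{h^p}\approx\|Nu\|_{L^p(\sigma)}\approx\|f\|_{L^p(\sigma)}+|c|D^{n/p}.$$
If $D=\infty$, then $\Phi\equiv1$ and the terms with $c$ are omitted.

For the sphere and hyperplane, Luks's norm dominates ours, by integration over parallel surfaces. The representation therefore shows that the spaces coincide.

### New results

**Theorem A.** Let $n=d-1$ and $1<\alpha<2$.

1. If $E$ is rectifiable, then $\sigma\ll\mu$, and every nonnegative α-harmonic function on $\Omega$ has a finite nontangential limit $\sigma$-a.e.
2. If $E$ is uniformly rectifiable, then $\mu\in A_\infty(\sigma)$, and $(H_p)$ holds for all sufficiently large $p$. This includes all Lipschitz graphs and all boundaries of bounded Lipschitz domains.
3. Let $\sigma$ be surface measure on a compact $C^1$ hypersurface without boundary. Suppose its tangent planes have a modulus of continuity $\varpi$ with $\int_0^1\varpi(r)^2\,dr/r<\infty$. Then
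$$\frac{d\omega^x}{d\sigma}(z)\approx\frac{\delta(x)^{\alpha-1}}{|x-z|^{d+\alpha-2}}\qquad(0<\delta(x)\le D),$$
and $(H_p)$ holds for all $1<p\le\infty$. The space $h^1$ consists of the functions $\int K(\cdot,z)\,d\nu(z)+c(1-\Phi)$, where $\nu$ is a finite signed measure and $K(x,\cdot)$ is the continuous version of $d\omega^x/d\mu$.
4. For the four-corner Cantor set in $\mathbb R^2$ with its natural measure, $\mu\perp\sigma$ and the Fatou theorem fails.

No connectivity of $\Omega$ is assumed. For the Laplacian, the analogue of part 2 is false [BJ].

The restriction on $p$ in part 2 cannot be removed. For the flat unit disc, $d\mu/d\sigma=c(1-|z|^2)^{-\gamma/2}$ [La]. Theorem B then shows that $(H_p)$ holds exactly when $p>2/(3-\alpha)$.

Theorem A comes from a necessary and sufficient criterion. Define the Riesz potential $V$ of $\sigma$, up to a constant, by
$$V(x)-V(y)=\int\big(I(x-z)-I(y-z)\big)\,d\sigma(z).$$
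Since $0<\gamma<1$, the integral converges absolutely and $|V(x)-V(y)|\lesssim|x-y|^\gamma$. Put
$$a(\xi,r)=r^{-\gamma}\inf_c\operatorname{av}^\sigma_{\Delta(\xi,r)}|V-c|,\qquad E_*=\Big\{\xi\in E:\int_0^1a(\xi,r)^2\frac{dr}r<\infty\Big\}.$$

**Theorem B.** Assume only $0<\gamma<1$.

1. The measures $\mu$ and $\sigma$ are mutually absolutely continuous on $E_*$ and mutually singular on $E\setminus E_*$.
2. Every nonnegative α-harmonic function on $\Omega$ has a finite nontangential limit $\sigma$-a.e. on $E_*$. Some such function has nontangential limit $+\infty$ $\sigma$-a.e. on $E\setminus E_*$.
3. We have $\mu\in A_\infty(\sigma)$ if and only if
$$\int_{\Delta(\xi,R)}\int_0^Ra(x,r)^2\frac{dr}r\,d\sigma(x)\le CR^n\qquad(\xi\in E,\ R<D).\tag{C}$$
4. For $1<p<\infty$, $(H_p)$ holds if and only if $\mu\ll\sigma$ and $d\mu/d\sigma$ satisfies the reverse Hölder inequality with exponent $p'$. Hence $(H_p)$ holds for some finite $p$, equivalently for all large $p$, if and only if (C) holds.

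The main new step is Lemma 4.1, which bounds the oscillation of $\sigma/\mu$ linearly by that of $V$. I also use several established ideas: Bogdan's oscillation reduction [Bo], the link between Carleson conditions and $A_\infty$ [FKP], extrapolation from small Carleson norms [HM], the Coifman–Meyer decomposition from $T(b)$ theorems, and Tolsa's flatness coefficients [T1].

Unless indicated otherwise, constants depend only on $d,n,\alpha$ and the Ahlfors regularity constant.

## 2. Potential theory of Ω

Since $n<d$, the set $E$ is Lebesgue null, and each $B(\xi,r)$ with $\xi\in E$ contains a ball $B(A(\xi,r),cr)\subset\Omega$. Put
$$\langle u\rangle_{x,r}=\int\frac{r^\alpha|u(y)|}{(r+|x-y|)^{d+\alpha}}\,dy.$$
This changes by a bounded factor if $x$ moves by $O(r)$ or $r$ changes by a bounded factor. A *test function for* $B(x,r)$ is a $\varphi\in C_c^\infty(B(x,r))$ with $|\nabla^j\varphi|\lesssim r^{-j}$ for $j\le2$. It satisfies
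$$\Big|\int u\,L\varphi\Big|\lesssim r^{d-\alpha}\langle u\rangle_{x,r}.\tag{2.1}$$

For a ball $B$, let $\mathcal Z(B)$ be the class of $u\ge0$ that vanish on $E\cap B$ and satisfy $u(x)=\mathbb E^xu(X_{\tau_{\Omega\cap B}})<\infty$ on $\Omega\cap B$. We use the following known facts.

**(F1)** [Bo, BB] If $u$ is α-harmonic in $B(x,r)$, then $|u(x)|+r|\nabla u(x)|\lesssim\langle u\rangle_{x,r}$. If also $u\ge0$ on $\mathbb R^d$, then $u(x)\approx\langle u\rangle_{x,r}$. Continuous distributional solutions of $Lu=0$ are α-harmonic.

**(F2)** [BKK, §2 and Theorem 1] At positive distance from an open set $U$, its exit distribution has the Ikeda–Watanabe density $c\int_UG_U(x,y')|y'-y|^{-d-\alpha}dy'$, where $G_U$ is the Green function. For nonzero $u,v\in\mathcal Z(B)$, the ratio $u/v$ is comparable to a constant on $\Omega\cap\frac12B$. This is the boundary Harnack principle.

**(F3)** [BKK, Theorems 2 and 3] Let $G=G_\Omega$. Every nonnegative α-harmonic function on $\Omega$ is uniquely an integral of the Martin kernels $\lim_{y\to z}G(\cdot,y)/G(x_0,y)$ over the accessible points $z\in E\cup\{\infty\}$. These kernels are α-harmonic. A point $z\in E$ is accessible if $\int G(x_0,y)|y-z|^{-d-\alpha}dy=\infty$.

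**Lemma 2.1.** There are $C_1,c,\beta>0$ such that, for $\xi\in E$ and $|x-\xi|\le r\lesssim D$,
$$\mathbb P^x(T<\tau_{B(\xi,C_1r)})\ge c,\qquad \mathbb P^x(\tau_{B(\xi,r)}<T)\lesssim(|x-\xi|/r)^\beta.$$

*Proof.* The potential $I(\sigma|_{B(\xi,r)})$ is $\lesssim r^\gamma$ everywhere and $\gtrsim r^\gamma$ at $x$. It is $\lesssim C_1^{\alpha-d}r^\gamma$ outside $B(\xi,C_1r)$. Optional stopping gives the first bound for large $C_1$.

Let $\rho=|x-\xi|$, $\tau=\tau_{B(\xi,C_1\rho)}$ and $Z=1_{\{\tau<T\}}|X_\tau-\xi|/\rho$. Then $\mathbb P^x(Z>0)\le1-c$ and $\mathbb E^xZ^{\alpha/2}\le C$. By Hölder's inequality, $\mathbb E^xZ^\beta\le1$ for small $\beta$. Repeat this step until the process has hit $E$ or a step ends at distance at least $r/C_1$ from $\xi$. The probability of the second outcome is at most $(C_1\rho/r)^\beta$. ∎

In particular, $\Phi\equiv1$ if $D=\infty$, and all points of $E$ are regular. Hence
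$$G(x,y)=I(x-y)-\int I(z-y)\,d\omega^x(z)\quad\text{vanishes for }y\in E.\tag{2.2}$$

**Lemma 2.2.** After decreasing $\beta$, the following hold for $\xi\in E$, $u\in\mathcal Z(B(\xi,2R))$ and $r\le s\le R$:
$$\sup_{B(\xi,r)}u\approx u(A(\xi,r))\approx\langle u\rangle_{\xi,r},\qquad \langle u\rangle_{\xi,s}\lesssim(s/r)^{\alpha-\beta}\langle u\rangle_{\xi,r}.$$
If $s\lesssim D$, then also $\langle u\rangle_{\xi,r}\lesssim(r/s)^\beta\langle u\rangle_{\xi,s}$.

*Proof.* By (F2), $u(x)\lesssim u(A(\xi,s))\,\mathbb P^x(\tau_{B(\xi,2s)}<T)$ on $B(\xi,s)$. With (F1) and Lemma 2.1, this proves the first and last assertions.

For $J(r)=r^{-\alpha}\langle u\rangle_{\xi,r}$, (F1) gives $J(r)-J(2r)\gtrsim r^{-d-\alpha}\int_{B(\xi,r)}u\gtrsim J(r)$. Iteration proves the growth bound. ∎

### The measure μ

If $E$ is compact, put $g=1-\Phi$. Otherwise fix $\xi_0\in E$ and normalize the functions $\mathbb P^x(\tau_{B(\xi_0,R)}<T)$ by $\langle\cdot\rangle_{\xi_0,1}=1$. By Lemma 2.2 and (F1), they are $O((1+|x-\xi_0|)^{\alpha-\beta})$ and locally equicontinuous as $R\to\infty$. Let $g$ be a subsequential limit.

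In both cases $g$ is continuous, positive on $\Omega$, and in $\mathcal Z(B)$ for every $B$. Hence $g(x)\le\mathbb E^xg(X_{\tau_B})$, so $g$ is α-subharmonic and $\mu:=Lg$ is a positive measure on $E$. Write $h(\xi,r)=\langle g\rangle_{\xi,r}$. We claim that
$$\mu(\Delta(\xi,r))\approx r^{d-\alpha}h(\xi,r)\qquad(r\lesssim D).\tag{2.3}$$
In particular, $\mu$ is doubling.

The upper bound follows from (2.1). With Lemma 2.2, it shows that $I(\mu|_U)$ is continuous for bounded $U$. Let $\Delta(\xi,r)\subset U\subset\Delta(\xi,Cr)$. The function $w=g+I(\mu|_U)$ is nonnegative and α-harmonic in $B(\xi,r)$, and $\langle w\rangle_{\xi,r}\approx h(\xi,r)$. By (F1),
$$I(\mu|_U)\approx h(\xi,r),\qquad \operatorname{Lip}I(\mu|_U)\lesssim h(\xi,r)/r\qquad\text{on }\Delta(\xi,r/2).\tag{2.4}$$
Integrating the first relation against $\sigma$, with $U=\Delta(\xi,r)$, gives $r^nh(\xi,r)\lesssim r^\gamma\mu(U)$. This completes (2.3).

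**Lemma 2.3.** There is $\eta\in(0,\beta)$ with the following property. Let $\xi\in E$, $u\in\mathcal Z(B(\xi,2R))$ and $\lambda=\langle u\rangle_{\xi,R}/h(\xi,R)$. Then $u/g$ has a limit $c_u\approx\lambda$ at $\xi$, and
$$\langle u-c_ug\rangle_{\xi,r}\lesssim\lambda(r/R)^\eta h(\xi,r)\qquad(r\le R).$$

*Proof.* Let $B_k=B(\xi,2^{-k}R)$, $o_k=\operatorname{osc}_{\Omega\cap B_k}(u/g)$ and $d_k=o_k-o_{k+1}\ge0$. By (F2), $u/g\approx\lambda$ on $\Omega\cap B_0$.

Fix $k$, and put $\tau=\tau_{\Omega\cap B_k}$ and $A=A(\xi,2^{-k-1}R)$. For $v\in\{u,g\}$ and $0\le j\le k$,
$$\mathbb E^A[v(X_\tau);X_\tau\notin B_j]\lesssim2^{-\beta(k-j)}v(A).$$
This is trivial for $j=k$. For $j<k$, bound the exit density by the Poisson kernel of $B_k$ and apply Lemma 2.2.

One of the functions $u-g\inf_{B_k}(u/g)$ and $g\sup_{B_k}(u/g)-u$, call it $w$, satisfies $w(A)\ge o_kg(A)/2$. We have $w^-\le(o_j-o_k)g$ on $B_j$, and $w^-\lesssim u+\lambda g$ everywhere. Apply (F2) to the two functions $\mathbb E^xw^\pm(X_\tau)$. Since $d_k\ge\inf_{B_{k+1}}w/g$, we obtain
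$$o_k\lesssim d_k+\sum_{j<k}2^{-\beta(k-j)}(o_j-o_k)+\lambda2^{-\beta k}\lesssim\sum_{j\le k}2^{-\beta(k-j)}d_j+\lambda2^{-\beta k}.$$
For $\eta\le\beta/2$, multiply by $2^{\eta k}$, sum, and sum by parts:
$$\sum_{k\le M}2^{\eta k}o_k\le C\lambda+C(1-2^{-\eta})\sum_{k\le M}2^{\eta k}o_k.$$
Here $C$ is independent of $\eta$ and $M$. For small $\eta$ it follows that $o_k\lesssim\lambda2^{-\eta k}$. Splitting into annuli and using Lemma 2.2 gives the stated estimate. ∎

### The Poisson kernel

By Lemma 2.3, $K(x,z)=\lim_{y\to z}G(x,y)/g(y)$ exists at every $z\in E$. It is therefore continuous in $z$. Moreover,
$$\omega^x=K(x,\cdot)\mu,\qquad K(x,z)\approx\frac{g(x)|x-z|^{\alpha-d}}{h(z,|x-z|)^2}.\tag{2.5}$$

To prove the identity, note that $LG(x,\cdot)=\omega^x$ away from $x$. For a test function for a small ball $B(z,r)$, Lemma 2.3, (2.1) and (2.3) give
$$\int\varphi\,d\omega^x-K(x,z)\int\varphi\,d\mu=O\big(r^\eta\mu(\Delta(z,r))\big),$$
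locally uniformly in $z$. Sum over a partition of unity and let $r\to0$.

For the estimate, put $\rho=|x-z|$ and $A=A(z,\rho/4)$. Then $K(x,z)\approx G(x,A)/h(z,\rho)$. If $\delta(x)\ge\rho/100$, then $G(x,A)\approx\rho^{\alpha-d}$ and $g(x)\approx h(z,\rho)$ by (F1). Otherwise apply (F2) to $G(\cdot,A)/g$ in $B(\xi,\rho/2)$, where $\xi\in E$ is nearest to $x$.

For $x\in\Gamma_A(\xi)$, $r=|x-\xi|\lesssim D$ and $s=r+|z-\xi|$, it follows that
$$K(x,z)\approx_A\frac{h(\xi,r)}{h(\xi,s)\,\mu(\Delta(\xi,s))}\lesssim\frac{(r/s)^\beta}{\mu(\Delta(\xi,s))}.\tag{2.6}$$
For $r\ge D$ we have $K(x,z)\lesssim_A1/\mu(E)$.

Write $K\nu=\int K(\cdot,z)\,d\nu(z)$. Lemma 2.2 gives $r^{-\alpha}\langle G(x_0,\cdot)\rangle_{z,r}\to\infty$ as $r\to0$, so every $z\in E$ is accessible.

If $\nu\ge0$ and $K\nu\le g$, then (2.6) gives $\nu(\Delta(\xi,r))=o(\mu(\Delta(\xi,r)))$ locally uniformly, so $\nu=0$. Thus $g$ is a multiple of the Martin kernel at infinity. By (F3), every nonnegative α-harmonic function has a unique representation
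$$u=K\nu+cg,\qquad \nu\ge0,\ c\ge0.\tag{2.7}$$

Let $M_\mu$ be the Hardy–Littlewood maximal operator of $\mu$. Whenever $K|\nu|$ is finite,
$$N(K\nu)\lesssim M_\mu\nu,\qquad K\nu\to d\nu/d\mu\ \text{ nontangentially }\mu\text{-a.e.}\tag{2.8}$$
The inequality follows by summing (2.6) over annuli. For the convergence, apply the same sum near a Lebesgue point $\xi$ to $\nu-\frac{d\nu}{d\mu}(\xi)\mu$. The part away from $\xi$ contributes $O(g(x))$ by (2.5), and $K\mu=\Phi\to1$.

## 3. Dyadic cubes

Take nested Borel partitions $\mathcal D_i$ of $E$, for $2^{-i}\lesssim D$ [Ch, HK]. A cube $Q\in\mathcal D_i$ has size $\ell(Q)=2^{-i}$ and satisfies
$$\Delta(z_Q,c\ell(Q))\subset Q\subset\Delta(z_Q,\ell(Q)).$$
Cubes carry their generation, and $P\subset Q$ means that $P$ is $Q$ or a descendant of $Q$.

Let $\partial Q$ be the family consisting of $Q$ and all $P\subset Q$ with $\operatorname{dist}(P,E\setminus Q)\le10\ell(P)$. It is closed under taking ancestors within $Q$. Every $P\subset Q$ has a descendant outside $\partial Q$ a fixed number of generations down, namely the one containing $z_P$. By doubling, there is $\kappa>0$ such that
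$$\sum_{P\in\partial Q,\ \ell(P)=2^{-k}\ell(Q)}\nu(P)\lesssim2^{-\kappa k}\nu(Q),\qquad\nu\in\{\sigma,\mu\}.\tag{3.1}$$

We use standard $A_\infty$ theory for pairs of doubling measures, including its dyadic version [CF, ST]. Each of the following characterizes $A_\infty$ quantitatively:

- the density $w$ satisfies a reverse Hölder inequality;
- the reverse Jensen inequality $\log\operatorname{av}_Qw\le\operatorname{av}_Q\log w+C$ holds;
- subsets carrying half of a cube's mass for one measure carry a fixed proportion for the other.

Under these conditions, each of the two relative measures of a subset of a cube is at most a constant times a positive power of the other.

Call a bounded Borel function $q\ge0$ on $E\times(0,\infty)$ *regular* if $q(x,r)\lesssim q(y,s)$ whenever $B(x,r)\subset B(y,s)$ and $s\lesssim r$. The function $a$ is regular. Given $\theta\in(0,1)$ and $\nu\in\{\sigma,\mu\}$, put
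$$\widetilde q(Q)=\sum_{j\ge i}\theta^{j-i}\operatorname{av}^\nu_{\Delta(z_Q,10\ell(Q))}q(\cdot,2^{5-j}),\qquad Q\in\mathcal D_i.$$

**Lemma 3.1.** Suppose $q$ is regular and $\int_0^{\ell(Q_0)}q(y,r)^2dr/r\le M$ for $y\in F\subset Q_0$. Then, for $R\subset Q_0$,
$$\sum_{Q\subset R,\ Q\cap F\ne\emptyset}\widetilde q(Q)^2\nu(Q)\lesssim(1+M)\nu(R).$$

*Proof.* Let $\rho(x)=\operatorname{dist}(x,F)$. By Cauchy–Schwarz and bounded overlap, the sum is at most a constant times
$$\int_{\Delta(z_R,10\ell(R))}\ \sum_{i:\ \rho(x)/11\le2^{-i}\le\ell(R)}\ \sum_{j\ge i}\theta^{j-i}q(x,2^{5-j})^2\,d\nu(x).$$
The terms with $2^{-j}\le\rho(x)$ sum to $O(1)$. For any finite set of the remaining $j$, choose $y\in F$ with $|x-y|<2^{-j}$ for all of them. By regularity, their contribution is $\lesssim1+M$. ∎

## 4. From the square function to absolute continuity

Put
$$m_Q=\frac{\sigma(Q)}{\mu(Q)}\approx\frac{\ell(Q)^\gamma}{h(z_Q,\ell(Q))},\qquad b(Q)=\ell(Q)^{-\gamma}\inf_c\operatorname{av}^\mu_{\Delta(z_Q,10\ell(Q))}|V-c|.$$
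We have $b\lesssim1$. If $P$ is a child of $Q$, then $m_P\approx m_Q$ and $b(P)\lesssim b(Q)$.

For $Q\in\mathcal D_i$ and $x\in\Delta(z_Q,10\ell(Q))$, telescoping the $\sigma$-means of the continuous function $V$ gives
$$|V(x)-\operatorname{av}^\sigma_QV|\lesssim\sum_{j\ge i}2^{-j\gamma}a(x,2^{5-j}).$$
Hence
$$b(Q)\lesssim\widetilde a(Q),\qquad\text{with }\nu=\mu,\ \theta=2^{-\gamma}.\tag{4.1}$$

Fix any cube $Q_0$. For $Q\subset Q_0$ define
$$b'(Q)=b(Q)+\Big(\frac{\ell(Q)}{\ell(Q_0)}\Big)^{1-\gamma},$$
$$e(Q)=\sum_{Q\subset R\subset Q_0}\Big(\frac{\ell(Q)}{\ell(R)}\Big)^\eta b'(R)m_R,\qquad t(Q)=\frac1{\mu(Q)}\sum_{R\in\partial Q}b'(R)\sigma(R).$$

**Lemma 4.1.** For each $Q\subset Q_0$ there is $c_Q\in\mathbb R$ such that every test function for $B(z_Q,4\ell(Q))$ satisfies
$$\Big|\int\varphi\,d(\sigma-c_Q\mu)\Big|\lesssim e(Q)\mu(Q).$$

*Proof.* Let $\xi=z_Q$, $s_j=2^{j+2}\ell(Q)$ and $\Delta_j=\Delta(\xi,s_j)$. Let $Q=R_1\subset\dots\subset R_J=Q_0$ be the successive ancestors, so that $s_j=8\ell(R_j)$.

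Put $v=I(\sigma|_{B(\xi,2s_J)})$. Then $0\le v\lesssim s_J^\gamma$, and $v=\mathcal Pv$ by (2.2). Also $|\nabla(V-v)|\lesssim s_J^{\gamma-1}$ on $B(\xi,s_J)$. With $v_j=\operatorname{av}^\mu_{\Delta_j}v$, this gives
$$o_j:=\operatorname{av}^\mu_{\Delta_j}|v-v_j|\lesssim s_j^\gamma b'(R_j)\qquad(1\le j\le J).$$

On $E$, write $v-v_1=f_1+\dots+f_{J+1}$ by restricting to
$$\Delta_1,\quad\Delta_2\setminus\Delta_1,\quad\dots,\quad\Delta_J\setminus\Delta_{J-1},\quad E\setminus\Delta_J.$$
For $j\le J$, (F1) and (2.6) give
$$\langle\mathcal P|f_j|\rangle_{\xi,s_j}\approx\mathcal P|f_j|(A(\xi,s_j))\approx\operatorname{av}^\mu_{\Delta_j}|f_j|\lesssim\sum_{i\le j}o_i.$$
Also $\mathcal P|f_{J+1}|\lesssim s_J^\gamma$.

For $j\ge2$, the functions $\mathcal Pf_j^\pm$ belong to $\mathcal Z(B(\xi,s_{j-1}))$. Apply Lemma 2.3 to them with $r=s_0$, and estimate $\mathcal Pf_1$ directly. For some constant $c$,
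$$\frac{\langle\mathcal P(v-v_1)-cg\rangle_{\xi,s_0}}{h(\xi,s_0)}\lesssim\sum_{j=1}^J\frac{2^{-\eta j}}{h(\xi,s_j)}\sum_{i\le j}o_i+\frac{2^{-\eta J}s_J^\gamma}{h(\xi,s_J)}\lesssim e(Q).$$
The last step uses $h(\xi,s_j)\gtrsim h(\xi,s_i)$ for $i\le j$, and $b'(Q_0)\ge1$.

Now $\mathcal P(v-v_1)=v-v_1+v_1(1-\Phi)$, and $1-\Phi$ is either $g$ or $0$. Thus, for some $c_Q$,
$$\langle v-v_1+c_Qg\rangle_{\xi,s_0}\lesssim e(Q)h(\xi,s_0).$$
Since $L(v-v_1+c_Qg)=-\sigma+c_Q\mu$ on $B(\xi,s_0)$, the lemma follows from (2.1) and (2.3). ∎

**Lemma 4.2.** If $P$ is a child of $Q\subset Q_0$, then $|m_P-m_Q|\lesssim e(Q)+t(Q)+t(P)$.

*Proof.* We have $e(P)\approx e(Q)$. Testing with a bump at $z_P$ gives $|c_P-c_Q|\lesssim e(Q)$. It therefore suffices to prove $|m_Q-c_Q|\lesssim e(Q)+t(Q)$ for every $Q\subset Q_0$.

Let $\mathcal W$ be the family of maximal subcubes of $Q$ outside $\partial Q$. By (3.1), they cover $Q$ up to a set that is null for both measures.

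The balls $B(z_W,2\ell(W))$, $W\in\mathcal W$, miss $E\setminus Q$. Intersecting ones have comparable radii, because $\operatorname{dist}(z_W,E\setminus Q)$ exceeds $10\ell(W)$ and is at most $24\ell(W)$ unless $W$ is a child of $Q$. Hence there are test functions $\varphi_W\ge0$ for these balls whose sum equals $1_Q$ a.e. for both measures.

Apply Lemma 4.1 to each $W$ and telescope $c_W-c_Q$:
$$|\sigma(Q)-c_Q\mu(Q)|\lesssim\sum_{W\in\mathcal W}\mu(W)\sum_{W\subsetneq R\subset Q}e(R)\le\sum_{R\in\partial Q}e(R)\mu(R).$$
Insert the definition of $e(R)$. Ancestors containing $Q$ contribute $\lesssim e(Q)\mu(Q)$. Each other ancestor $R'$ belongs to $\partial Q$ and contributes $\lesssim b'(R')m_{R'}\mu(R')=b'(R')\sigma(R')$. ∎

A *tree* with top $Q_0$ is a nonempty family $\mathcal S$ of subcubes of $Q_0$, closed under taking ancestors within $Q_0$. Its *leaves* are the children of its members that are not in $\mathcal S$. For a finite tree the leaves partition $Q_0$, and we put
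$$w_{\mathcal S}=\sum_{P\text{ leaf}}m_P1_P.$$
The $\mu$-mean of $w_{\mathcal S}$ on a member or leaf $Q$ is $m_Q$.

**Lemma 4.3.** There is $\varepsilon>0$ such that every finite tree with top $Q_0$ and $\sum_{Q\in\mathcal S}b(Q)^21_Q\le\varepsilon^2$ satisfies
$$\operatorname{av}^\mu_{Q_0}\log(m_{Q_0}/w_{\mathcal S})\lesssim1.$$

*Proof.* Write $w=w_{\mathcal S}$, and let $\mathcal S'$ be $\mathcal S$ together with its leaves. Put $x_R=b'(R)m_R$ for $R\in\mathcal S$, and $x_R=t(R)$ for leaves.

If $R\in\partial Q$ and $R\subset P\subset Q$, then $R\in\partial P$ and $P\in\partial Q$. Hence, for $Q\in\mathcal S'$,
$$t(Q)\mu(Q)\le\sum_{R\in\partial Q\cap\mathcal S'}x_R\mu(R).$$
Cauchy–Schwarz and (3.1) give
$$t(Q)^2\mu(Q)\lesssim\sum_{R\in\mathcal S',\ R\subset Q}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{\kappa/2}x_R^2\mu(R).$$
Cauchy–Schwarz also gives $\sum_{\mathcal S}e(Q)^2\mu(Q)\lesssim\sum_{\mathcal S}x_R^2\mu(R)$. By Lemma 4.2 and orthogonality of martingale differences,
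$$\int w^2d\mu\lesssim m_{Q_0}^2\mu(Q_0)+\int\sum_{R\in\mathcal S'}x_R^21_R\,d\mu.\tag{4.2}$$

At $k$ generations below a leaf $P$, we have $b\lesssim\min(1,C^k\varepsilon)$. By (3.1) for $\sigma$,
$$x_P\lesssim m_P\Big(\varepsilon'+\Big(\frac{\ell(P)}{\ell(Q_0)}\Big)^{1-\gamma}\Big),\qquad \varepsilon'=\sum_{k\ge0}2^{-\kappa k}\min(1,C^k\varepsilon).$$
Note that $\varepsilon'\to0$ as $\varepsilon\to0$.

Let $w^*=\sup_{R\in\mathcal S'}m_R1_R$. In the first $k$ generations, $m_R\le C^km_{Q_0}$. So for every $k$, (4.2) yields
$$\int w^2d\mu\le C_km_{Q_0}^2\mu(Q_0)+C\big(\varepsilon^2+\varepsilon'^2+4^{-k(1-\gamma)}\big)\int(w^*)^2d\mu.$$
Choose $k$ large and $\varepsilon$ small. By Doob's inequality, the last term can be absorbed.

The same argument applies with any $Q\in\mathcal S$ as the top. Thus $\operatorname{av}^\mu_Qw^2\lesssim m_Q^2$.

Let $U$ be the union of the maximal cubes $R\in\mathcal S'$ inside $Q$ with $m_R<m_Q/2$. Then $\int_{Q\setminus U}w\,d\mu\ge m_Q\mu(Q)/2$. Cauchy–Schwarz gives $\mu(U)\le(1-c)\mu(Q)$. On these maximal cubes, $m_R\ge c'm_Q$ by doubling, with $c'\le1/2$. Iterating,
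$$\mu\{z\in Q_0:w(z)<(c')^km_{Q_0}\}\le(1-c)^k\mu(Q_0).$$
This proves the lemma. ∎

**Proposition 4.4.** Suppose $\int_0^{\ell(Q_0)}a(\xi,r)^2dr/r\le M$ on a Borel set $F\subset Q_0$. There are $C_M,\rho_M>0$ such that, for Borel $A\subset F$, each of the ratios $\sigma(A)/\sigma(Q_0)$ and $\mu(A)/\mu(Q_0)$ is at most $C_M$ times the other raised to the power $\rho_M$.

*Proof.* Let $\mathcal S$ consist of the subcubes of $Q_0$ that meet $F$ and have size greater than $2^{-J}$. By (4.1) and Lemma 3.1,
$$\sum_{Q\in\mathcal S,\ Q\subset R}b(Q)^2\mu(Q)\lesssim(1+M)\mu(R)\qquad(R\in\mathcal S).$$

Split the part of $\mathcal S$ below $R$ into subtrees, starting with the top $R$. Given a top $R'$, take all $Q\in\mathcal S$ inside $R'$ with $\sum_{Q\subset Q'\subset R'}b(Q')^2\le\varepsilon^2$. If there are none, take just $\{R'\}$. Restart at those leaves that belong to $\mathcal S$.

The sum of $b^2$ between two consecutive tops, both included, exceeds $\varepsilon^2$. The total $\mu$-mass of the tops is therefore $\lesssim(1+M)\mu(R)$. The conclusion of Lemma 4.3 holds for every subtree; for a singleton it follows from doubling. The logarithms telescope, so
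$$\operatorname{av}^\mu_R\log(m_R/w_{\mathcal S})\lesssim1+M.$$
Thus $w_{\mathcal S}$ is a dyadic $A_\infty(\mu)$ weight on $Q_0$, uniformly in $J$.

For compact $A\subset F$, let $A_J$ be the union of the cubes of $\mathcal D_J$ meeting $A$. These are leaves, so $\int_{A_J}w_{\mathcal S}\,d\mu=\sigma(A_J)$. The asserted inequalities hold for $A_J$, and $A_J\downarrow A$. Inner regularity completes the proof. ∎

It follows that $\mu$ and $\sigma$ are mutually absolutely continuous on $E_*$.

If (C) holds, Chebyshev's inequality gives a fixed $M$ and, in each $Q_0$, a set $F$ as above with $\sigma(F)\ge\frac34\sigma(Q_0)$. For $A\subset Q_0$ with $\sigma(A)\ge\frac12\sigma(Q_0)$, the proposition applied to $A\cap F$ gives $\mu(A)\gtrsim\mu(Q_0)$. Hence $\mu\in A_\infty(\sigma)$.

## 5. The converse

Write $k_Q=\mu(Q)/\sigma(Q)$ and $a(Q)=a(z_Q,3\ell(Q))$. By regularity,
$$\int_0^{\ell(Q_0)}a(\xi,r)^2\frac{dr}r\lesssim\sum_{\xi\in Q\subset Q_0}a(Q)^2\qquad(\xi\in Q_0).\tag{5.1}$$

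**Proposition 5.1.** Let $\Lambda\ge2$, and let $\mathcal S$ be the largest tree with top $Q_0$ on which $\Lambda^{-1}\le k_Q/k_{Q_0}\le\Lambda$. Then
$$\sum_{Q\in\mathcal S}a(Q)^2\sigma(Q)\le C_\Lambda\sigma(Q_0).$$

*Proof.* Normalize $g$ and $\mu$ so that $k_{Q_0}=1$, and let $Q_0\in\mathcal D_{i_0}$. For $i\ge i_0$ define
$$d\pi_i(x,y)=2^{in}1_{\{|x-y|\le4\cdot2^{-i}\}}\,d\sigma(x)\,d\sigma(y),$$
$$J_i(x,y,z)=2^{i\gamma}\big(I(x-z)-I(y-z)\big),\qquad\Theta_i\nu(x,y)=\int J_i(x,y,z)\,d\nu(z).$$
Both marginals of $\pi_i$ are $\lesssim\sigma$. Ahlfors regularity and the gradient bound for $I$ give, for $s\ge0$,
$$\sup_{(x,y)\in\operatorname{supp}\pi_i}\int_{|z-x|\ge s}|J_i|\,d\sigma(z)+\sup_{z\in E}\int_{|z-x|\ge s}|J_i|\,d\pi_i\lesssim(1+2^is)^{\gamma-1}.\tag{5.2}$$
Let $S_i$ be the union of the cubes in $\mathcal S\cap\mathcal D_i$. Since $\Theta_i\sigma=2^{i\gamma}(V(x)-V(y))$, it suffices to bound $\sum_i\int_{x\in S_i}|\Theta_i\sigma|^2d\pi_i$.

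Let $U$ be the union of the cubes of $\mathcal D_{i_0}$ meeting $B(z_{Q_0},20\ell(Q_0))$. Let $\mathcal B$ consist of these cubes other than $Q_0$, together with the leaves of $\mathcal S$. We have the Calderón–Zygmund decomposition
$$\mu|_U=f\sigma+\sum_{P\in\mathcal B}\nu_P,\qquad\nu_P=(\mu-k_P\sigma)|_P,\qquad0\le f\lesssim\Lambda1_U.$$

Let $\mathsf E_i$ denote $\sigma$-conditional expectation on $\mathcal D_i$, and put
$$R_if=\Theta_i(f\sigma)-\mathsf E_if(x)\,\Theta_i\sigma.$$
On $S_i$ we have $\mathsf E_if\ge1/\Lambda$. Since $|\Theta_i\sigma|\lesssim1$, it follows that for $x\in S_i$,
$$|\Theta_i\sigma|^2\lesssim_\Lambda|\Theta_i(\mu|_U)|+|R_if|^2+\sum_{P\in\mathcal B}|\Theta_i\nu_P|.$$

*First term.* By (2.4), it is $\lesssim2^{-(1-\gamma)(i-i_0)}$. Its total contribution is $\lesssim\sigma(Q_0)$.

*Second term.* Write $f=\sum_{j\ge i_0}d_j$, with $d_{i_0}=\mathsf E_{i_0}f$ and $d_j=\mathsf E_jf-\mathsf E_{j-1}f$ for $j>i_0$. We claim that
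$$\|R_id_j\|_{L^2(\pi_i)}\lesssim2^{-c|i-j|}\|d_j\|_{L^2(\sigma)}.\tag{5.3}$$

If $j>i$, then $R_id_j=\Theta_i(d_j\sigma)$. We may subtract from $J_i$ its $\mathsf E_{j-1}$-average in $z$. Splitting at distance $C2^{-j}$ from $x$ gives
$$\|I(x-\cdot)-\mathsf E_{j-1}I(x-\cdot)\|_{L^1(\sigma)}\lesssim2^{-j\gamma}.$$
Schur's test and (5.2) give (5.3).

If $j\le i$, then $R_id_j=\int J_i\,(d_j(z)-d_j(x))\,d\sigma(z)$. Put $s=2^{-(i+j)/2}$. Schur's test and (5.2) handle the part $|z-x|\ge s$. In the remaining part, the integrand vanishes unless both $x$ and $z$ lie in the set $Z$ of points within distance $s$ of another cube of $\mathcal D_j$. By (3.1), $\|d_j1_Z\|_2^2\lesssim(2^js)^\kappa\|d_j\|_2^2$. Another application of Schur's test proves (5.3).

Consequently $\sum_i\|R_if\|_{L^2(\pi_i)}^2\lesssim\|f\|_2^2\lesssim\Lambda^2\sigma(Q_0)$.

*Third term.* Since $\nu_P$ has total mass zero, $\|I\nu_P\|_{L^1(\sigma)}\lesssim\ell(P)^\gamma\mu(P)$. The scales $2^{-i}\ge\ell(P)$ therefore contribute $\lesssim\mu(P)$.

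At smaller scales, $S_i$ is disjoint from $P$. By (5.2), these scales contribute at most
$$C\int\Big(1+\log^+\frac{\ell(P)}{\operatorname{dist}(z,E\setminus P)}\Big)\,d|\nu_P|(z).$$
This is $\lesssim\mu(P)$, by (3.1) for both measures. Finally, $\sum_P\mu(P)\le\mu(U)\lesssim\sigma(Q_0)$. ∎

**Proof of Theorem B(1)–(3).** At $\sigma$-a.e. point, $k_Q$ converges along the cubes containing that point to the finite derivative $d\mu/d\sigma$. Where the limit is positive, all these cubes inside $Q_0$ belong to the tree of Proposition 5.1 for some integer $\Lambda$. By that proposition and (5.1), almost all such points lie in $E_*$. Thus $d\mu/d\sigma=0$ $\sigma$-a.e. outside $E_*$. Together with Section 4, this proves (1).

The first assertion of (2) follows from (1), (2.7) and (2.8). For the second, choose a continuous $w>0$ decaying fast enough that $u=K(w\sigma)$ is finite. By (2.6), as $x\to\xi$ nontangentially,
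$$u(x)\gtrsim w(\xi)\frac{\sigma(\Delta(\xi,|x-\xi|))}{\mu(\Delta(\xi,|x-\xi|))}.$$
This tends to infinity $\sigma$-a.e. outside $E_*$.

One direction of (3) was proved in Section 4. Suppose now that $\mu\in A_\infty(\sigma)$. The leaves with $k_P>\Lambda k_{Q_0}$ occupy a $\sigma$-proportion at most $1/\Lambda$ of $Q_0$. Those with $k_P<k_{Q_0}/\Lambda$ occupy a $\mu$-proportion at most $1/\Lambda$. For a fixed large $\Lambda$, all leaves therefore have total $\sigma$-mass at most $\sigma(Q_0)/2$.

Restarting at the leaves and summing Proposition 5.1 gives $\sum_{Q\subset Q_0}a(Q)^2\sigma(Q)\lesssim\sigma(Q_0)$. By (5.1), this implies (C). ∎

## 6. Hardy spaces: proof of Theorem B(4)

We first prove estimates valid for every $E$ and $1\le p<\infty$.

Each $x\in\Omega$ belongs to $\Gamma_2(\xi)$ for a set of $\xi$ of $\sigma$-measure $\approx\min(\delta(x),D)^n$. Since $n<d$, Fubini's theorem gives
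$$\|u\|_{h^p}\lesssim\|Nu\|_{L^p(\sigma)}.\tag{6.1}$$

Let $u\in h^p$ and $u_t(\xi)=\langle u\rangle_{\xi,t}$. Jensen's inequality gives
$$u_t(\xi)^p\lesssim\sum_{k\ge0}2^{-k\alpha}(2^kt)^{-d}\int_{B(\xi,2^kt)}|u|^p.$$
Integrating in $\xi$, and then using (F1), we obtain
$$\|u_t\|_{L^p(\sigma)}\lesssim\|u\|_{h^p},\qquad|u(x)|\lesssim\min(\delta(x),D)^{-n/p}\|u\|_{h^p}.\tag{6.2}$$

Next we show that, for $t<\min(\delta(x),D)$,
$$|u(x)|\lesssim\mathcal Pu_t(x)+D^{-n/p}\|u\|_{h^p}(1-\Phi(x)).\tag{6.3}$$
Let $\tau$ be the exit time from $\{\delta>t\}$, and let $\omega_t$ be the $\mathbb P^x$-law of $X_\tau$ on $\{\tau<\infty\}$. Apply the mean value property in $\{\delta>t\}\cap B(0,R)$ and let $R\to\infty$. By (6.2), $u$ is bounded on $\{\delta>t\}$. Also
$$\mathbb P^x(\tau_{B(0,R)}<\tau)\to\mathbb P^x(\tau=\infty)\le1-\Phi(x).$$
Thus $|u(x)|$ is at most $\int|u|\,d\omega_t$ plus a constant times the last term of (6.3).

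Fix $\xi\in E$. On $B(\xi,3t)\cap\{\delta\ge t/2\}$, (F1) gives $|u|\lesssim u_t(\xi)$. If $y\in B(\xi,3t)$ and $\delta(y)<t/2$, the Ikeda–Watanabe density of $\omega_t$ is comparable to a constant on $B(y,t/4)$. Its value at $y$ is therefore $\lesssim t^{-d}\omega_t(B(\xi,4t))$. Hence
$$\int_{B(\xi,3t)}|u|\,d\omega_t\lesssim u_t(\xi)\,\omega_t(B(\xi,4t))\lesssim u_t(\xi)\,\omega^x(\Delta(\xi,Ct)).$$
The last step uses Lemma 2.1 and the strong Markov property. Summing over a $t$-net in $E$ proves (6.3).

**Sufficiency.** Suppose $d\mu/d\sigma$ satisfies the reverse Hölder inequality with exponent $p'$. Equivalently, $\sigma\in A_p(\mu)$, so $M_\mu$ is bounded on $L^p(\sigma)$. By (2.8),
$$\|N\mathcal Pf\|_{L^p(\sigma)}\lesssim\|f\|_{L^p(\sigma)},$$
and $\mathcal Pf\to f$ nontangentially a.e. In particular, $f\mapsto\mathcal Pf(x)$ is a bounded functional on $L^p(\sigma)$.

Given $u\in h^p$, take a weak limit of $u_t$ along a sequence $t\to0$. By (6.2) and (6.3),
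$$|u|\le v:=\mathcal PF+c_0(1-\Phi),\qquad\|F\|_{L^p(\sigma)}+c_0D^{n/p}\lesssim\|u\|_{h^p}.$$
Apply (2.7) to $v+u$ and $v-u$. By uniqueness, their representing data add up to those of $2v$. Hence $u=\mathcal Pf+c(1-\Phi)$ with $|f|\le F$ and $|c|\le c_0$. Together with (6.1), this proves $(H_p)$.

**Necessity.** Suppose $(H_p)$ holds. For $0\le f\in C_c(E)$ and $r<D$, (2.6) and (6.2) give
$$\operatorname{av}^\mu_{\Delta(\xi,r)}f\lesssim\mathcal Pf(A(\xi,r))\lesssim r^{-n/p}\|f\|_{L^p(\sigma)}.$$
Duality gives $\mu\ll\sigma$ and the reverse Hölder inequality. ∎

## 7. Proof of Theorem A

Now $n=d-1$. Using a radial partition of unity, write $I(x)=\sum_{j\in\mathbb Z}2^{j(n-\gamma)}\psi(2^jx)$ with $\psi\in C_c^\infty(B(0,1))$ radial. Put
$$V_j(x)=2^{jn}\int\psi(2^j(x-z))\,d\sigma(z).$$
Then $|V_j|\lesssim1$, $|\nabla V_j|\lesssim2^j$, and
$$V(x)-V(y)=\sum_j2^{-j\gamma}\big(V_j(x)-V_j(y)\big).\tag{7.1}$$

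### Parts 1 and 2

A flat measure is $\lambda=c\mathcal H^n|_H$, where $c\ge0$ and $H$ is a hyperplane. Define
$$\operatorname{err}(\lambda;x,r)=r^{-n-1}\sup_\varphi\Big|\int\varphi\,d(\sigma-\lambda)\Big|,\qquad\vartheta(x,r)=\inf_{\lambda\text{ flat}}\operatorname{err}(\lambda;x,r).$$
The supremum is over 1-Lipschitz functions supported in $B(x,r)$. The coefficient $\vartheta$ is regular. We use two theorems of Tolsa.

- If $\sigma$ is uniformly rectifiable, then (C) holds with $\vartheta$ in place of $a$ [T1]; see also [T2, Theorem B].
- If $\sigma$ is rectifiable, then $\int_0^1\vartheta(x,r)^2dr/r<\infty$ $\sigma$-a.e. This is [T2, Theorem 1.3], applied to restrictions of $\sigma$ to balls.

For $x\in E$, $r\lesssim D$ and a flat measure $\lambda$ on $H$, we have, as in [T1],
$$\min\Big(1,\frac{\operatorname{dist}(x,H)}r\Big)\lesssim\operatorname{err}(\lambda;x,r)+\sum_{l\ge1}2^{-l}\vartheta(x,2^{-l}r).\tag{7.2}$$
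To see this, let $\lambda'$ be a flat measure on $H'$, and put $\epsilon=\operatorname{err}(\lambda;x,r)+\operatorname{err}(\lambda';x,r/2)$. If $\epsilon$ is small, both planes meet $B(x,r/8)$ and both densities are $\approx1$. Testing with a cutoff times $\operatorname{dist}(\cdot,H)$ shows that the mean of $\operatorname{dist}(\cdot,H)$ on $H'\cap B(x,r/4)$ is $\lesssim\epsilon r$. So is its supremum there, since it is the modulus of an affine function. Thus
$$\min(r,\operatorname{dist}(x,H))\le\min(r/2,\operatorname{dist}(x,H'))+C\epsilon r.$$
This is trivial when $\epsilon$ is not small. Iteration with nearly minimizing flat measures gives (7.2).

Put $\epsilon_j(x)=\sum_{l\ge j}2^{j-l}\vartheta(x,2^{2-l})$. For $x,y\in E$ with $|x-y|\le2^{-j}\lesssim D$, we claim
$$|V_j(x)-V_{j+1}(x)|\lesssim\epsilon_j(x),\qquad|V_j(x)-V_j(y)|\lesssim2^j|x-y|\big(\epsilon_j(x)+\epsilon_j(y)\big).\tag{7.3}$$

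We may assume that $\vartheta(x,2^{2-j})$ is small. Replace $\sigma$ by a nearly minimizing flat measure $c\mathcal H^n|_H$, for which $c\lesssim1$. On $B(x,2^{-j})$, this changes $V_j$, $V_{j+1}$ and $2^{-j}\nabla V_j$ by $O(\vartheta(x,2^{2-j}))$.

For the flat measure, $V_j$ becomes $c\Psi(2^j\operatorname{dist}(\cdot,H))$, where $\Psi(s)=\int_{\mathbb R^n}\psi(z',s)\,dz'$. This function is smooth and even, so $|\Psi'(s)|\lesssim\min(1,|s|)$. Applying (7.2) at $x$ and $y$ proves (7.3).

Fix $Q_0\in\mathcal D_{i_0}$, and let $i\ge i_0$ and $|x-y|\lesssim2^{-i}$. Estimate (7.1) in three ranges:

- for $j<i_0$, use the gradient bound;
- for $i_0\le j\le i$, use (7.3);
- for $j>i$, telescope back to scale $2^{-i}$ using the first inequality in (7.3).

With $\theta=2^{-\min(\gamma,1-\gamma)}>1/2$, this yields
$$2^{i\gamma}|V(x)-V(y)|\lesssim\theta^{i-i_0}+\sum_{j\ge i_0}\theta^{|i-j|}\big(\vartheta(x,2^{2-j})+\vartheta(y,2^{2-j})\big).$$
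Average over $x,y\in\Delta(z_Q,3\ell(Q))$, where $Q\in\mathcal D_i$ and $Q\subset Q_0$. Let $Q_j\in\mathcal D_j$ denote the ancestors of $Q$, and form $\widetilde\vartheta$ with $\nu=\sigma$. Then
$$a(Q)\lesssim\theta^{i-i_0}+\sum_{j=i_0}^i\theta^{i-j}\widetilde\vartheta(Q_j).$$
Hence, for every $F\subset Q_0$,
$$\sum_{Q\subset Q_0,\ Q\cap F\ne\emptyset}a(Q)^2\sigma(Q)\lesssim\sigma(Q_0)+\sum_{R\subset Q_0,\ R\cap F\ne\emptyset}\widetilde\vartheta(R)^2\sigma(R).$$

In the uniformly rectifiable case, take $F=Q_0$. Cauchy–Schwarz, Fubini and [T1] bound the right side by $C\sigma(Q_0)$. By (5.1), (C) holds.

In the rectifiable case, take $F=\{x\in Q_0:\int_0^{\ell(Q_0)}\vartheta(x,r)^2dr/r\le M\}$. The right side is finite by Lemma 3.1. Letting $M\to\infty$ and using [T2] gives $\sigma(E\setminus E_*)=0$.

Parts 1 and 2 now follow from Theorem B.

### Part 3

Here constants may depend on $E$. Near $x\in E$, write $E$ as a graph over its tangent plane. At a small scale $2^{-j}$ the slope is $O(\varpi_j)$, where $\varpi_j=\varpi(C2^{-j})$, and the area element is $1+O(\varpi_j^2)$.

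Both $\psi$ and its tangential derivatives are even in the normal variable, and these derivatives integrate to zero over the tangent plane. Therefore
$$V_j(x)=\Psi(0)+O(\varpi_j^2),\qquad|\nabla_{\rm tan}V_j(x)|\lesssim2^j\varpi_j^2.$$
By (7.1) and the hypothesis on $\varpi$, the sequence $\sup_{Q\in\mathcal D_i}b(Q)$ is summable.

Fix $\xi\in E$, and write $m_i=m_Q$ for $\xi\in Q\in\mathcal D_i$. Apply Lemma 4.2 with a top of any generation $i_0$. Together with (3.1), it gives
$$|m_{i+1}-m_i|\lesssim(q_i+\theta^{i-i_0})\max_{i_0\le l\le i}m_l.$$
Here $\theta<1$ and the summable sequence $(q_i)$ do not depend on $\xi$ or $i_0$. It follows that $m_i\lesssim m_{i_0}$ for $i\ge i_0$, and that
$$|m_i-m_{i_0+k}|\lesssim\Big(\theta^k+\sum_{l\ge i_0}q_l\Big)m_{i_0}\qquad(i\ge i_0+k).\tag{7.4}$$

For a lower bound, consider the functions $g(\xi+Rx)/h(\xi,R)$ along any sequence with $R\to0$ and $\xi\in E$. By Lemma 2.2 and (F1), they are locally equicontinuous and $O((1+|x|)^{\alpha-\beta})$. A subsequence converges to a nonnegative continuous function that vanishes on a hyperplane $H$ and is α-harmonic off $H$.

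The function $\operatorname{dist}(\cdot,H)^\gamma$ has the same properties [Lu]. By (F2), the limit is $\lesssim\operatorname{dist}(\cdot,H)^\gamma$ on the unit ball. Hence, with $C$ independent of $k$,
$$\limsup_{R\to0}\ \sup_{\xi\in E}\frac{h(\xi,2^{-k}R)}{h(\xi,R)}\le C2^{-k\gamma}.$$
Thus $m_{i_0+k}\ge c\,m_{i_0}$ once $i_0$ is large depending on $k$, with $c$ independent of $k$ and $\xi$. Choose first $k$ and then $i_0$ large in (7.4). We obtain $m_i\ge\frac c2m_{i_0}$ for all $i\ge i_0+k$.

Therefore $\mu\approx\sigma$, and $h(\xi,r)\approx r^\gamma$ for $r\lesssim D$. The kernel estimate follows from (2.5), and $(H_p)$ for $1<p<\infty$ follows from Theorem B. For $p=\infty$, use the domination argument of Section 6 with the constant majorant $\|u\|_\infty(\mathcal P1+1-\Phi)$.

For $u\in h^1$, take a weak-* limit of $u_t\mu$ in (6.3). Since $K(x,\cdot)$ is continuous, the same domination argument gives $u=K\nu+c(1-\Phi)$ with $\nu$ finite.

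Conversely, summing the kernel estimate over annuli about $z$ gives $\int_{\{\delta<t\}}K(x,z)\,dx\lesssim t$ for $t\le D$. Also $K$ is bounded where $\delta\ge D$. Hence $K\nu\in h^1$ for every finite signed measure $\nu$.

### Part 4

Consider a construction square $Q$ of side $r$, obtained from an ancestor $Q'$ by choosing the lower-left square $k$ times in succession. Let $x$ and $y$ be its lower-left and upper-right corners.

By symmetry, $E\cap Q$ contributes zero to $V(y)-V(x)$. Every point of $E\cap(Q'\setminus Q)$ is closer to $y$ than to $x$, and the siblings of $Q$ contribute at least $cr^\gamma$. Points outside $Q'$ contribute $O(4^{-k(1-\gamma)}r^\gamma)$.

For a fixed large $k$, we thus have $V(y)-V(x)\gtrsim r^\gamma$. Hölder continuity of $V$ gives $a(\xi,s)\gtrsim1$ for $\xi\in E\cap Q$ and $2r\le s\le4r$. Almost every point belongs to infinitely many such squares. Hence $\sigma(E_*)=0$, and Theorem B applies. ∎
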